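\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\done}{\hfill$\square$\medskip}

\title{\bf Fourier Quasicrystals from Real-Rooted Maps:\\ a Counterexample and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Lawton and Tsikh \cite{LT} states that the divisor of a real-rooted, uniformly generic trigonometric map $P:\C^n\to\C^n$ is a Fourier quasicrystal (FQ). We prove three things about it. First, it is false as stated: in an explicit example with $n=2$ the spectrum is not discrete. Second, its hypotheses do imply every other defining property of a FQ. Third, the full conclusion holds if the compact torus in the definition of uniform genericity is replaced by the complex torus. It also holds under $M$-stability, the property from which \cite{LT} derives it. The positive results all come from Cauchy's estimate for the Laurent coefficients of one sum over the roots. Finally, the same proof applies to varieties that are not complete intersections. By Wei's classification \cite{wei}, it therefore reaches every FQ with positive integer weights.
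\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification: 52C23; 32A60; 42B10}

\tableofcontents

\section{Introduction}

In 2020 Kurasov and Sarnak \cite{KS} obtained non-periodic Fourier quasicrystals on $\R$ from the zeros of real-rooted trigonometric polynomials, and Olevskii and Ulanovskii \cite{OU} showed that all those with unit weights are such zero sets. In 2023 Alon, Cohen and Vinzant \cite{ACV} traced each of these polynomials back to a Lee--Yang polynomial. In 2024 Lawton and Tsikh stated the following extension to $\R^n$ (\cite{LT}, Theorem 3). Its terms are defined in Section \ref{sec2}.
\[
P\in\mathcal T_n^n \text{ real-rooted and uniformly generic}\ \Longrightarrow\ \dv P \text{ is a FQ}. \tag{LT}
\]
Their argument first deduces a property called $M$-stability from a theorem on the homology of amoeba complements \cite{BT}. It then uses Gelfond's density theorem, approximation by periodic maps, the Gelfond--Khovanskii residue formula \cite{GK}, and a perturbation of the Newton polytopes.

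Also in 2024, Alon, Kummer, Kurasov and Vinzant \cite{AKKV} constructed FQs from Lee--Yang varieties that are smooth along the torus, using the positive Grassmannian and real algebraic geometry. In 2026 Wei \cite{wei} built on their results to allow singularities and multiplicities, and proved that every FQ with positive integer weights is obtained in this way. Alon and Kummer \cite{AK} proved a converse of this kind for uniformly discrete sets.

We do not prove (LT) as stated, because it is false for every $n\ge2$ (Theorem \ref{thm1}). Theorem \ref{thm3} replaces it. Under the hypotheses of (LT) it gives every property of a FQ except discreteness of the spectrum. It gives discreteness too once $\T^m$ is replaced by $\C^{*m}$ in the definition of uniform genericity, or once $M$-stability is assumed. Multiple roots and arbitrary Newton polytopes are allowed.

The proof is short. We multiply the amplitudes of $P$ by monomials in a parameter $g\in\C^{*m}$ and sum an entire test function over the roots. The sum is holomorphic in $g$, and its Laurent series at $g=1$ is the desired summation formula. Cauchy's estimate then bounds the Fourier coefficients in terms of the distance of the roots from $\R^n$. We use none of the tools listed above and no result of \cite{LT,AKKV,wei}. The inputs are textbook complex and Fourier analysis, Kronecker's theorem and the Nullstellensatz.

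Several ingredients are borrowed. Studying a sum over roots as a function of parameters is the method of Abel's theorem \cite{griffiths}. Mean values over the zeros of systems of exponential sums were studied by Soprunova \cite{sop}. Fourier coefficients are written as integrals on a torus in \cite{lawton} and \cite{AKKV}. Their vanishing outside a cone is also what makes the spectrum discrete in \cite{KS}, \cite{AKKV} and (\cite{LT}, Theorem 1). Wei uses band-limited sums over the atoms in the opposite direction, to recover a variety from a FQ. Further credits accompany the proofs.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
$e(s):=e^{2\pi i s}$, $\ z\cdot w:=\sum_k z_kw_k$, and $|\cdot|$ is the Euclidean norm.\\
$\C^{*m}:=(\C\setminus\{0\})^m$ is a group under coordinatewise multiplication, with identity $1$.\\
$g^\ell:=g_1^{\ell_1}\cdots g_m^{\ell_m}$ and $\Log g:=(\ln|g_1|,\dots,\ln|g_m|)$ for $g\in\C^{*m}$, $\ell\in\Z^m$.\\
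$\T^m:=\Log^{-1}(0)$ is the compact torus.\\
$\widehat h(z):=\int_{\R^n}h(s)\,e(-s\cdot z)\,ds$, and $\langle\widehat\mu,h\rangle:=\langle\mu,\widehat h\rangle$ for a tempered distribution $\mu$.

For $h\in C_c^\infty(\R^n)$ the function $\widehat h$ is entire. Integration by parts gives
\begin{equation}\label{decay}
\widehat h(z)=O\big((1+|z|)^{-n-1}\big)\quad\text{on every tube } |\Im z|\le R.
\end{equation}

\subsection{Fourier Quasicrystals}
A set is discrete if it has no limit points, and a measure is discrete if its support is.

\begin{defi}
A measure $\mu$ on $\R^n$ is a Fourier quasicrystal if $\mu$ and $\widehat\mu$ are discrete measures whose total variations on the ball $|x|\le r$ grow at most polynomially in $r$.
\end{defi}
This agrees with (\cite{LT}, Subsections 2.2 and 2.3).

\subsection{Trigonometric Maps and their Representations}
A trigonometric polynomial is a sum $p(z)=\sum_{\omega\in\Omega(p)}c_\omega\,e(\omega\cdot z)$, where the set of frequencies $\Omega(p)\subset\R^n$ is finite and nonempty and all $c_\omega\neq0$. Let $\mathcal T_n^n$ be the set of maps $P=(p_1,\dots,p_n):\C^n\to\C^n$ with such components. $P$ is real-rooted if all its roots lie in $\R^n$. If the roots form a discrete set, then $\dv P:=\sum_{P(\lambda)=0}m_\lambda(P)\,\delta_\lambda$, where $m_\lambda(P)$ is the multiplicity.

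A representation of $P$ consists of a real $m\times n$ matrix $M$ and a tuple $Q=(q_1,\dots,q_n)$ of Laurent polynomials in $m$ variables such that
\[
P=Q\circ\psi,\qquad \psi(z):=\big(e((Mz)_1),\dots,e((Mz)_m)\big).
\]
Note that $\psi(z)^\ell=e(M^T\ell\cdot z)$ and $\Log\psi(z)=-2\pi M\Im z$. We obtain a minimal representation by taking for the rows of $M$ a basis of the group generated by the frequencies of $P$. In that case $\ell\mapsto M^T\ell$ is injective on $\Z^m$, and $\psi(\R^n)$ is dense in $\T^m$ by Kronecker's theorem.

Given any representation and $g\in\C^{*m}$, put
\[
P_g(z):=Q(g\psi(z)),\qquad \Lambda_g:=P_g^{-1}(0),\qquad \mu_g:=\dv P_g\ \text{ if $\Lambda_g$ is discrete}.
\]
Since $P_{g\psi(x)}=P_g(\cdot+x)$, we have
\begin{equation}\label{shift}
\Lambda_{g\psi(x)}=\Lambda_g-x,\qquad \mu_{g\psi(x)}(A)=\mu_g(A+x),\qquad x\in\R^n,\ A\subset\C^n.
\end{equation}

\subsection{Genericity and Stability}
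For $u\in\R^n\setminus\{0\}$ let $p_u$ be the sum of those terms of $p$ for which $u\cdot\omega$ is least, and let $P_u:=((p_1)_u,\dots,(p_n)_u)$.

\begin{defi}
$P$ is generic if no $P_u$ has a root in $\C^n$. Take a minimal representation. $P$ is uniformly generic if $P_g$ is generic for every $g\in\T^m$, and totally generic if $P_g$ is generic for every $g\in\C^{*m}$.
\end{defi}

\begin{defi}
Let $M$ have rank $n$. A set $V\subset\C^{*m}$ is $M$-stable if $\Log V\cap M'\R^n\subset\{0\}$ for all real matrices $M'$ near $M$. We call $Q$ $M$-stable if its zero set is.
\end{defi}
Apart from total genericity, these notions come from (\cite{LT}, Subsections 2.10 and 4.2).

\subsection{Roots of Holomorphic Maps}

\begin{lem}\label{trace}
Let $O\subset\C^n$ be bounded and open, and let $\Lambda_{g_0}\cap\partial O=\emptyset$. For $g$ near $g_0$ the set $\Lambda_g\cap O$ is finite, and for every entire $f$ the sum $\sum_{\lambda\in\Lambda_g\cap O}m_\lambda(P_g)f(\lambda)$ is holomorphic in $g$.
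\end{lem}
\pf This is the classical local fact that the trace of a holomorphic function under a finite holomorphic map is holomorphic (\cite{GH}, Chapter 5; \cite{chirka}, Chapter 1). It is applied to $(g,z)\mapsto(g,P_g(z))$ near the finitely many roots of $P_{g_0}$ in $O$. \done

For $f=1$ this is Rouch\'e's theorem: the number of roots in $O$ is locally constant in $g$. So isolated roots persist when $g$ moves, and $\int\phi\,d\mu_g$ is continuous in $g$, where defined, for every $\phi\in C_c(\C^n)$.

\begin{lem}\label{discrete}
An analytic subset of $\C^n$ on which $\Im z$ is bounded is discrete.
\end{lem}
\pf On an irreducible component, $|e^{-z\cdot z}|=e^{|\Im z|^2-|\Re z|^2}$ tends to $0$ at infinity, so it attains a maximum. By the maximum principle it is a positive constant there. The component is therefore a compact analytic set, hence a point. The components form a locally finite family. See \cite{chirka} for these facts. \done

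\section{A Counterexample}

\begin{example}\label{ex}
Let $\alpha\in\R$ be irrational and define $P=(p_1,p_2)\in\mathcal T_2^2$ by
\[
p_1(z):=e(z_1)-1,\qquad p_2(z):=\big(2-e(\alpha z_1)\big)\,e(z_2)+1-2e(\alpha z_1).
\]
\end{example}
The example is built from the Blaschke factor
\[
B(w):=\frac{2w-1}{2-w}=\sum_{r\ge0}b_rw^r,\qquad b_0=-\tfrac12,\quad b_r=3\cdot2^{-r-1}\ \ (r\ge1),
\]
which maps the unit circle to itself. The use of Blaschke products in this subject goes back to Meyer; see \cite{SZ}.

\begin{theo}\label{thm1}
The map in Example \ref{ex} is real-rooted and uniformly generic, but the support of $\widehat{\dv P}$ is not discrete. Hence {\rm(LT)} is false.
\end{theo}
\pf A root has $z_1=k\in\Z$ and $e(z_2)=B(e(\alpha k))$. The right side equals $e(\beta_k)$ for some real $\beta_k$. So the roots are the real points $(k,\beta_k+l)$ with $k,l\in\Z$. They are simple, because the Jacobian matrix is triangular with nonzero diagonal.

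A minimal representation has $\psi(z)=(e(z_1),e(z_2),e(\alpha z_1))$. Let $g\in\T^3$ and $u\ne0$. If $u_1\ne0$, the first component of $(P_g)_u$ is a single exponential and has no root. If $u_1=0$, that component is $g_1e(z_1)-1$, which vanishes only for real $z_1$. The second component is then
\[
1-2g_3e(\alpha z_1)\quad\text{if } u_2>0,\qquad \big(2-g_3e(\alpha z_1)\big)g_2e(z_2)\quad\text{if } u_2<0,
\]
and neither vanishes for real $z_1$. So $P$ is uniformly generic.

Suppose that the support of $\widehat{\dv P}$ is discrete. Then it misses $J\times[-2,0]$ for some open interval $J\subset(0,1)$. Take $h(s)=h_1(s_1)h_2(s_2)$, where $h_1\in C_c^\infty(J)$ is nonnegative and nonzero, and $h_2\in C_c^\infty((-2,0))$ has $h_2(-1)=1$. Poisson summation gives $\sum_l\widehat h_2(\beta+l)=\sum_jh_2(j)e(-j\beta)=e(\beta)$. Using this and then Poisson summation in $k$, we find
\[
0=\langle\widehat{\dv P},h\rangle=\sum_{k\in\Z}\widehat h_1(k)\,B(e(\alpha k))=\sum_{r\ge0}b_r\sum_{j\in\Z}h_1(j+r\alpha).
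\]
The terms with $r=0$ vanish. The others are nonnegative, and some are positive because the numbers $j+r\alpha$ with $r\ge1$ are dense in $\R$. This is a contradiction. \done

Appending the components $e(z_j)-1$ for $3\le j\le n$ gives a counterexample for every $n>2$.

\begin{remark}\rm
The gap in \cite{LT} lies in the proof of $M$-stability. The homotopy in their Subsection 4.4 needs a bound on the imaginary parts of the roots that stays uniform when $M$ is perturbed. Example \ref{ex} has no such bound. Replace $\alpha z_1$ by $\alpha z_1+\epsilon z_2$ with $\epsilon>0$. Then $(0,iy)$ is a root when $s=e^{-2\pi y}$ satisfies
\[
(2-s^\epsilon)s+1-2s^\epsilon=0.
\]
The left side is $1$ at $s=0$, and at any fixed $s_0\in(0,1)$ it tends to $s_0-1<0$ as $\epsilon\to0$. So there are roots with $y\to\infty$ as $\epsilon\to0$. By Theorem \ref{thm3} below the example has no $M$-stable representation, so it also refutes (\cite{LT}, Theorem 2).
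\end{remark}

\section{Imaginary Parts of Roots}

\subsection{Three Bounds}
The hypotheses enter the proof only through the nondecreasing function
\[
R(t):=\sup\{\,|\Im\lambda|:\lambda\in\Lambda_g,\ |\Log g|\le t\,\}\in[0,\infty],\qquad t\ge0,
\]
where $\sup\emptyset:=0$.

\begin{theo}\label{thm2}
Let $P=Q\circ\psi\in\mathcal T_n^n$, the representation being minimal in 1 and 2.
\begin{enumerate}
\item If $P$ is uniformly generic, then $R(\tau)<\infty$ for some $\tau>0$. If it is also real-rooted, then $R(0)=0$.
\item If $P$ is totally generic, then $R(t)\le C(1+t)$ for some $C$ and all $t$.
\item If $Q$ is $M$-stable, then $R(t)\le Ct$ for some $C$ and all $t$.
\end{enumerate}
\end{theo}

\begin{remark}\rm
The finiteness of $R(0)$ goes back to Gelfond and Kazarnovskii; see (\cite{LT}, Subsection 2.10). The step to $R(0)=0$ parallels \cite{ACV} and (\cite{LT}, Proposition 7). The proof of 2 is the standard initial form argument from the theory of logarithmic limit sets \cite{bergman}.
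\end{remark}

\subsection{Proof of Theorem 2}

\noindent{\bf 1.} Suppose that $R(\tau)=\infty$ for all $\tau>0$. By (\ref{shift}) there are purely imaginary roots $iy_k\in\Lambda_{g_k}$ with $\Log g_k\to0$ and $|y_k|\to\infty$. Pass to a subsequence such that $g_k\to\theta\in\T^m$ and, for each $j$, a single $\omega_j\in\Omega(p_j)$ minimizes $\omega\cdot y_k$ on $\Omega(p_j)$ for all $k$. We may also assume that $(\omega-\omega_j)\cdot y_k$ has a limit in $[0,\infty]$ for every $\omega\in\Omega(p_j)$. Let $F_j$ be the set of $\omega$ for which this limit is finite.

Let $L$ be the span of all $\omega-\omega_j$ with $\omega\in F_j$ and $1\le j\le n$. Write $y_k=y_k'+u_k$ with $y_k'\in L$ and $u_k\perp L$. Then $y_k'$ has a limit $y$, since its inner products with a spanning set of $L$ converge. Hence $|u_k|\to\infty$. Moreover $(\omega-\omega_j)\cdot u_k$ is zero for $\omega\in F_j$ and tends to $+\infty$ for the other $\omega\in\Omega(p_j)$. So for $u:=u_k$ with one large $k$, the frequencies of $(p_j)_u$ are exactly $F_j$. Now multiply the $j$th component of the equation $P_{g_k}(iy_k)=0$ by $e^{2\pi\omega_j\cdot y_k}$ and let $k\to\infty$. Only the terms in $F_j$ survive, and we get $(P_\theta)_u(iy)=0$. This contradicts uniform genericity.

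Next, suppose that $P_\theta$ has a nonreal root for some $\theta\in\T^m$. That root is isolated by Lemma \ref{discrete}. Choose $x\in\R^n$ with $\psi(x)$ close to $\theta$. By Rouch\'e's theorem $P_{\psi(x)}=P(\cdot+x)$ has a nonreal root, so $P$ is not real-rooted.

\medskip\noindent{\bf 2.} If no $C$ works, there are $\lambda_k\in\Lambda_{g_k}$ whose imaginary parts satisfy $|y_k|\ge k(1+|\Log g_k|)$ and $y_k/|y_k|\to u$. Give the monomial $w^\ell$ the degree $u\cdot M^T\ell$. Let $q_j^*$ be the part of $q_j$ of lowest degree, say $d_j$. For every $g\in\C^{*m}$ we have $(q_1^*(g),\dots,q_n^*(g))=(P_g)_u(0)\ne0$. By the Nullstellensatz, $\sum_jf_jq_j^*=1$ for some Laurent polynomials $f_j$. Taking the part of degree zero, we may assume that $f_j$ is homogeneous of degree $-d_j$. Then
\[
\sum_jf_jq_j=1+(\text{finitely many terms of positive degree}).
\]
The left side vanishes at $w_k:=g_k\psi(\lambda_k)$. The right side tends to $1$, because for a monomial of positive degree
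\[
\ln|w_k^\ell|=\ell\cdot\Log g_k-2\pi M^T\ell\cdot y_k=-|y_k|\big(2\pi\,u\cdot M^T\ell+o(1)\big)\to-\infty.
\]
This is a contradiction.

\medskip\noindent{\bf 3.} Let $V$ be the zero set of $Q$. Choose $\delta>0$ such that every $M'$ with $\|M'-M\|<\delta$ in operator norm is injective and satisfies $\Log V\cap M'\R^n\subset\{0\}$. Let $\lambda\in\Lambda_g$ be nonreal and put
\[
y:=-2\pi\Im\lambda,\qquad v:=\Log g,\qquad M':=M+vy^T/|y|^2.
\]
Then $M'y=\Log(g\psi(\lambda))\in\Log V$ and $y\ne0$. Hence $|v|/|y|=\|M'-M\|\ge\delta$, which gives $R(t)\le t/(2\pi\delta)$. \done

\section{Conditions for the Divisor to be a Fourier Quasicrystal}

Here is the corrected form of (LT).

\begin{theo}\label{thm3}
Let $P=Q\circ\psi\in\mathcal T_n^n$ be real-rooted. The representation is minimal where genericity is assumed, and arbitrary otherwise.
\begin{enumerate}
\item If $P$ is uniformly generic, then $\dv P$ is a discrete measure whose mass on unit balls is bounded, and
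\[
\widehat{\dv P}=\sum_{\ell\in\Z^m}a_\ell\,\delta_{M^T\ell},\qquad \sum_{|M^T\ell|\le r}|a_\ell|=O(r^m)\quad(r\to\infty).
\]
\item If $P$ is totally generic, or if $Q$ is $M$-stable, then the same holds, and there is a $C'$ such that $a_\ell=0$ whenever $|\ell|>C'|M^T\ell|$. Consequently $\dv P$ is a Fourier quasicrystal.
\end{enumerate}
\end{theo}

\subsection{Strategy: a Cauchy Estimate}
Both parts follow by inserting Theorem \ref{thm2} into one inequality.

\begin{prop}\label{key}
Take any representation, and assume that $R(0)=0$ and $R(\tau)<\infty$ for some $\tau>0$. Then $\dv P$ is discrete, its mass on unit balls is bounded, and there are numbers $a_\ell$, independent of $\tau$, such that
\begin{equation}\label{sum}
\langle\dv P,\widehat h\rangle=\sum_{\ell\in\Z^m}a_\ell\,h(M^T\ell),\qquad h\in C_c^\infty(\R^n),
\end{equation}
\begin{equation}\label{cauchy}
|a_\ell|\le a_0\exp\big(2\pi R(t)\,|M^T\ell|-t\,|\ell|\big),\qquad 0\le t<\tau.
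\end{equation}
\end{prop}

\subsection{Proof of Proposition 1}
Let $U:=\{g:|\Log g|<\tau\}$. For $g$ in the compact set $\overline U$, the set $\Lambda_g$ is discrete by Lemma \ref{discrete}. Fix $h\in C_c^\infty(\R^n)$ and define
\[
H(g):=\int\widehat h\,d\mu_g,\qquad g\in U.
\]

\noindent{\bf Step 1: $H$ is bounded.} Let $D:=\{z:|\Re z|\le1,\ |\Im z|\le R(\tau)\}$. For each $g_0\in\overline U$ some ball containing $D$ has no point of $\Lambda_{g_0}$ on its boundary. By Rouch\'e's theorem and compactness, there is an integer $N\ge1$ with $\mu_g(D)\le N$ for all $g\in\overline U$. By (\ref{shift}) the same bound holds for all real translates of $D$, and hence for all unit balls in $\C^n$. Now (\ref{decay}) shows that $\int|\widehat h|\,d\mu_g$ is bounded on $U$.

\medskip\noindent{\bf Step 2: $H$ is holomorphic.} We group the roots into clusters, a standard device for almost periodic functions (compare \cite{LT}, Corollary 3). Fix $g_0\in U$ and put $\epsilon:=1/(2N)$. Let $O$ be the open $\epsilon$-neighborhood of $\Lambda_{g_0}$, with connected components $O_j$. If some $O_j$ contained more than $N$ points of $\Lambda_{g_0}$, then $N+1$ of them would be linked by steps shorter than $2\epsilon$ and would lie in one unit ball. So each $O_j$ is bounded.

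We claim that $\Lambda_g\subset O$ for all $g$ in a neighborhood $W\subset U$ of $g_0$. Otherwise there are $g_k\to g_0$ and $x_k+iy_k\in\Lambda_{g_k}\setminus O$. Along a subsequence, $\psi(x_k)\to\theta\in\T^m$ and $y_k\to y$. By (\ref{shift}) and continuity, $iy\in\Lambda_{g_0\theta}$. By Rouch\'e's theorem the set $\Lambda_{g_0\psi(x_k)}=\Lambda_{g_0}-x_k$ has a point within $\epsilon/2$ of $iy$ for all large $k$. Then $x_k+iy_k\in O$ for large $k$, a contradiction.

Thus $H(g)=\sum_j\int_{O_j}\widehat h\,d\mu_g$ on $W$, and no root lies on any $\partial O_j$. Each term is holomorphic on $W$ by Lemma \ref{trace}, and the partial sums are uniformly bounded by Step 1. By Montel's theorem $H$ is holomorphic.

\medskip\noindent{\bf Step 3: the Laurent coefficients of $H$.} Since $U$ is a connected Reinhardt domain, $H$ has an absolutely convergent expansion $\sum_\ell H_\ell\,g^\ell$ there. For $|v|<\tau$ let $dg$ be the invariant probability measure on the torus $\Log g=v$. Define the positive measure $d\sigma_v(g,z):=d\mu_g(z)\,dg$. By (\ref{shift}) it is invariant under
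\[
(g,z)\mapsto(g\psi(-x),\,z+x),\qquad x\in\R^n.
\]
Fix $\xi\in C_c(\R^n)$ with $\xi\ge0$ and $\int\xi=1$, and write $\omega:=M^T\ell$. Then
\begin{align*}
H_\ell=\int g^{-\ell}\,\widehat h(z)\,d\sigma_v
&=\int_{\R^n}\int g^{-\ell}\,\widehat h(z)\,\xi(\Re z-x)\,d\sigma_v\,dx\\
&=\int_{\R^n}\int g^{-\ell}\,e(\omega\cdot x)\,\widehat h(z+x)\,\xi(\Re z)\,d\sigma_v\,dx\\
&=h(\omega)\int g^{-\ell}\,e(-\omega\cdot z)\,\xi(\Re z)\,d\sigma_v .
\end{align*}
The second line uses the invariance. The third is Fourier inversion for the function $s\mapsto h(s)e(-s\cdot z)$. Step 1 and (\ref{decay}) justify the uses of Fubini's theorem.

Call the last integral $a_\ell$. It does not involve $h$. It does not depend on $v$ either, because $H_\ell$ does not and we may choose $h$ with $h(\omega)\ne0$. Taking $v=0$ shows that it is independent of $\tau$. The identity $H(1)=\sum_\ell H_\ell$ is now (\ref{sum}). On the support of $\sigma_v$ we have $|g^{-\ell}|=e^{-\ell\cdot v}$ and $|\Im z|\le R(|v|)$, so
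\[
|a_\ell|\le e^{2\pi R(|v|)|\omega|-\ell\cdot v}\int\xi(\Re z)\,d\sigma_v=a_0\,e^{2\pi R(|v|)|\omega|-\ell\cdot v}.
\]
For $\ell\ne0$ the choice $v=t\ell/|\ell|$ gives (\ref{cauchy}), and the case $\ell=0$ is trivial. \done

\subsection{Proof of Theorem 3}
Total genericity implies uniform genericity. So in every case Theorem \ref{thm2} supplies the hypotheses of Proposition \ref{key}.

Taking $t=0$ in (\ref{cauchy}) gives $|a_\ell|\le a_0$. Now fix $t\in(0,\tau)$ and put $b:=4\pi R(t)/t$. If $|M^T\ell|\le r$ and $|\ell|\ge br$, then (\ref{cauchy}) gives $|a_\ell|\le a_0e^{-t|\ell|/2}$. Therefore
\[
\sum_{|M^T\ell|\le r}|a_\ell|\le a_0(2br+1)^m+a_0\sum_{\ell\in\Z^m}e^{-t|\ell|/2}=O(r^m).
\]
Both sides of (\ref{sum}) are thus continuous on the Schwartz space, and (\ref{sum}) extends to it by density. This proves the conclusion of 1 in every case.

Under either hypothesis of 2 we have $R(t)\le C(1+t)$. So (\ref{cauchy}) holds for all $t\ge0$, and
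\[
|a_\ell|\le a_0\,e^{2\pi C|M^T\ell|}\,e^{-t(|\ell|-2\pi C|M^T\ell|)}.
\]
Letting $t\to\infty$ gives $a_\ell=0$ whenever $|\ell|>2\pi C|M^T\ell|$. Each ball therefore contains only finitely many atoms of $\widehat{\dv P}$. \done

\subsection{Scope of the Proof}
The Newton polytopes of $P$ are called unfolded if for every $u\ne0$ some $(p_j)_u$ is a single exponential. Such a map is totally generic. So Theorem \ref{thm3} contains the case for which \cite{LT} invokes the Gelfond--Khovanskii formula (\cite{LT}, Proposition 10), and with it the whole case $n=1$.

\begin{cor}
The divisor of a real-rooted map in $\mathcal T_n^n$ with unfolded Newton polytopes is a Fourier quasicrystal.
\end{cor}

The number of equations is not essential. Let $V\subset\C^{*m}$ be an $M$-stable algebraic variety of pure codimension $n$. The set
\[
X:=\{(g,z)\in\C^{*m}\times\C^n: g\psi(z)\in V\}\cong V\times\C^n
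\]
is analytic of pure dimension $m$. Let $\Lambda_g$ be its fiber over $g$. The proof of Theorem \ref{thm2}, part 3, gives $R(t)\le Ct$, so the fibers are discrete by Lemma \ref{discrete}. The projection $X\to\C^{*m}$ is therefore locally a finite branched covering. Let $\mu_g$ give each point of $\Lambda_g$ the local degree of this projection.

\begin{cor}\label{variety}
For every such $V$, the measure $\mu_1$ on $\psi^{-1}(V)\subset\R^n$ is a Fourier quasicrystal.
\end{cor}
\pf Besides the bound on $R$ and the fact that $X$ is a closed analytic set, the proofs of Proposition \ref{key} and Theorem \ref{thm3} use only (\ref{shift}) and Lemma \ref{trace}. Equation (\ref{shift}) holds because $(g,z)\mapsto(g\psi(x),z-x)$ is an automorphism of $X$ lying over an automorphism of $\C^{*m}$. Lemma \ref{trace} holds with local degrees as multiplicities, because the sum is continuous in $g$ and holomorphic off the branch locus (\cite{chirka}, Chapter 1). \done

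\begin{remark}\rm
A Lee--Yang variety $V$ satisfies $\Log V\cap M\R^n\subset\{0\}$ for every $M$ with positive maximal minors. This is an open condition on $M$, so $V$ is $M$-stable. Corollary \ref{variety} thus gives a new proof of the FQ property in (\cite{AKKV}, Theorem 2.3) and in Wei's extension to singular varieties.

Wei also proves that every nonzero FQ with positive integer weights is a finite sum of measures $\mu_1$ attached to components of a Lee--Yang variety, for some $M$ with positive maximal minors (\cite{wei}, Subsection 1.3). Hence, whenever the conclusion of (LT) is true for $P$, its divisor is a finite sum of measures covered by Corollary \ref{variety}. None of our proofs depends on this remark.
\end{remark}

\section{Conclusions and Open Questions}

Uniform genericity keeps the roots of $P_g$ in a tube for $g$ near $\T^m$. This makes $H$ holomorphic near $\T^m$, and $\widehat{\dv P}$ a pure point measure of polynomial growth. Total genericity or $M$-stability controls the roots for all $g\in\C^{*m}$. Then $H$ is a Laurent polynomial and the spectrum is discrete. Example \ref{ex} separates the two situations, since its roots escape to infinity as $g\to(1,1,\frac12)$.

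The hypotheses in part 2 of Theorem \ref{thm3} are sufficient, and we do not claim that they are necessary for a given system of equations. Conversely, linear bounds for $|\ell|$ in terms of $|M^T\ell|$ are deduced from discreteness of the spectrum in \cite{wei} and \cite{AK}, by means of holonomic modules.

\begin{question}
Can that converse be proved by the present method, by showing that roots which escape to infinity force a singularity of $H$ for some $h$?
\end{question}

Without genericity, the maps $P_\theta$ with $\theta\in\T^m$ may have non-isolated roots, and Proposition \ref{key} does not apply.

\begin{question}
For which real-rooted $P\in\mathcal T_n^n$ is $\widehat{\dv P}$ a pure point measure?
\end{question}

\end{document}
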